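\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\m}{\mathfrak m}
\newcommand{\qr}{\mathfrak A}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ob}{\overline{\mathcal O}}
\newcommand{\fl}{\mathcal F\ell}
\newcommand{\E}{\mathbf E}
\newcommand{\git}{/\!\!/}
\newcommand{\eu}{\mathsf{eu}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
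\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[The group $G_4$ and minimal nilpotent orbits]
{The Cherednik algebra and the symplectic resolutions of $G_4$
from minimal nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We realize the spherical rational Cherednik algebra of the complex
reflection group $G_4$, for all parameters, as a quantum Hamiltonian
reduction by $SL_3$ built from the Joseph ideals of $\g_2$ and
$\mathfrak{so}_7$. Classically, the Calogero--Moser spaces of $G_4$ are
reductions of the product of the two minimal nilpotent orbit closures.
As an application, we obtain both projective symplectic resolutions of
$\C^4/G_4$ by varying the stability condition in a Hamiltonian reduction.
\end{abstract}

\section*{Introduction}

This paper gives a Lie-theoretic description of the spherical rational
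Cherednik algebra of the Shephard--Todd group $G_4$. The Lie algebra
$\mathfrak{sl}_3$ is contained in both $\g_2$ and $\mathfrak{so}_7$. Let
$\J_1$ and $\J_2$ be the quotients of $U(\g_2)$ and $U(\mathfrak{so}_7)$
by their Joseph ideals. We prove that the spherical algebras of $G_4$ are
exactly the reductions of
$$(\J_1\otimes\J_2)^{SL_3}$$
by the central characters of $\mathfrak{sl}_3$, and we match the
parameters. In the classical limit, $\J_1\otimes\J_2$ becomes the algebra
of functions on the product $M$ of the two minimal orbit closures. The
Calogero--Moser spaces of $G_4$ are the Hamiltonian reductions of $M$ by
$SL_3$. The two projective symplectic resolutions of $\C^4/G_4$ are the
reductions of $M\times T^*\fl$, where $\fl$ is the variety of flags in
$\C^3$, for the two chambers of stability conditions.

Recall that the irreducible symplectic quotient singularities known to
have a projective symplectic resolution are the symmetric powers of $\C^2$
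and of the Kleinian singularities (with the trivial factor removed in the
first case), the quotient of $\C^4$ by a group of order $32$, and
$\C^4/G_4$. In all cases but the last, every such resolution is a
Hamiltonian reduction for a suitable stability condition
\cite{BC,BCRSW}. For wreath products the spherical algebras are also known
to be quantum Hamiltonian reductions \cite{Ho,EG,EGGO,ELOR}. The case of
$G_4$ was left open: Bellamy, Craw, Rayan, Schedler and Weiss record in
the introduction of \cite{BCRSW} that no construction of its resolutions
by variation of GIT quotient in such a model is known.

The existence of a resolution for $G_4$ is due to Bellamy \cite{Be1}. Lehn
and Sorger constructed two resolutions by blowing up \cite{LS}, and there
are no others \cite{Be2}. They have been described through the Cox ring
\cite{DG} and through moduli of constellations \cite{Ya}, and equations
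for the Calogero--Moser spaces were found by computer in \cite{BT}. The
singularity itself is a reduction of a vector space by a semisimple group
\cite[Example 5.6]{BLLT}. Such a group has no characters, so that model
has no deformation or stability parameters. Lewis and Shlykov proved that
$\C^4/G_4$ is not a Nakajima quiver variety \cite{LSh}. Our model is not
linear either: $M$ is a singular cone, although the semistable points lie
over its smooth locus. We do not decide whether the resolutions are also
reductions of a vector space.

The proof passes through the larger reflection group $G_7$ and the affine
quiver of type $E_6$; a connection between these two was found by Etingof
and Rains \cite{ER}. We use the reflection functors of \cite{CBH} to move
the moment map parameter away from the legs of the quiver. We then reduce
along the legs first and at the branching vertex last, as is done for
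wreath products in \cite{ELOR}. This turns the legs into nilpotent orbit
closures. By \cite{BK}, these have finite coverings which are minimal
orbit closures of larger Lie algebras, and passing to the coverings
replaces $G_7$ by $G_4$. Finally, the universal deformations of Namikawa
and Losev reduce the quantum statement to the computation of five
constants.

Section 1 contains the definitions and the main theorem, which is proved
in Section 2. The resolutions are constructed in Section 3. An elementary
lemma on stabilizers is proved in the appendix.

\section{The Main Theorem}

\subsection{Quantum Hamiltonian Reduction}

Throughout, $G=SL_3(\C)$, $\g=\mathfrak{sl}_3$, $T\subset G$ is the
diagonal torus, and
$\ft=\{\kappa\in\C^3:\kappa_1+\kappa_2+\kappa_3=0\}$. We identify $\g$
and $\ft$ with their duals by the trace form, so $\rho=(1,0,-1)$. Put
$c_r(\kappa)=\sum_j\kappa_j^r$. The algebra $\C[\ft]^{S_3}=\C[c_2,c_3]$
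is identified with $\C[\g]^G$, and with the center of $U(\g)$ by the
Harish-Chandra isomorphism. Let $\m_\kappa$ be its maximal ideal at
$\kappa$, and let $U_\kappa=U(\g)/\m_\kappa U(\g)$.

\begin{definition}
Let $\A$ be an algebra with a rational $G$-action and an equivariant
homomorphism $U(\g)\to\A$ whose adjoint action is the differential of the
$G$-action. Its {\bf quantum Hamiltonian reduction} is
$\qr(\A)=(\A/\A\g)^G$.
\end{definition}

Let $u\mapsto u^t$ be the principal anti-automorphism of $U(\g)$. The map
$u\otimes a\mapsto au^t$ identifies the quotient of $U(\g)\otimes\A$ by
the left ideal generated by the diagonal copy of $\g$ with $\A$. Hence
\begin{equation}\label{shift}
\qr(U_{-\kappa}\otimes\A)=\A^G/\m_\kappa\A^G .
\end{equation}

\subsection{The Cherednik algebra of $G_4$}

Let $\h=\C^2$ and $V=\h\oplus\h^*$. Let $\Gamma\subset SL(\h)$ be the
binary tetrahedral group, with commutator subgroup $Q_8$. Write $C_n$ for
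the group of scalar $n$-th roots of unity. Then
$$W=G_4=\{\psi(\gamma)\gamma:\gamma\in\Gamma\},\qquad G_7=C_{12}\Gamma,$$
where $\psi$ is a character of $\Gamma$ of order $3$. The two choices of
$\psi$ give conjugate subgroups of $GL(\h)$.

The group $W$ has four reflection lines $H$, each with pointwise
stabilizer $W_H$ of order $3$. Choose a root $\alpha_H$ and a coroot
$\alpha_H^\vee$, and put
$\varepsilon_{H,j}=\frac13\sum_{w\in W_H}\det(w)^jw$. Let $t\in\C$ and
$k=(k_1,k_2,k_3)\in\ft$, with indices read modulo $3$.

\begin{definition}[\cite{EG}]
The algebra $H_{t,k}$ is the quotient of $T(\h^*\oplus\h)\rtimes W$ by
the relations $[x,x']=[y,y']=0$ and
$$
[y,x]=t\langle x,y\rangle+3\sum_H
\frac{\langle\alpha_H,y\rangle\langle x,\alpha_H^\vee\rangle}
{\langle\alpha_H,\alpha_H^\vee\rangle}
\sum_{j}(k_{j+1}-k_j)\,\varepsilon_{H,j},
$$
for $x,x'\in\h^*$ and $y,y'\in\h$.
\end{definition}

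Let $e\in\C W$ be the averaging idempotent. The algebra $eH_{0,k}e$ is a
commutative Poisson algebra isomorphic to the center of $H_{0,k}$. Its
spectrum is the Calogero--Moser space. For dual bases $x_i,y_i$, the Euler
element
$$\eu=\sum_i x_iy_i-3\sum_{H,j}k_j\varepsilon_{H,j}$$
satisfies $[\eu,x]=tx$ and $[\eu,y]=-ty$. We write $\mathbf H$ for the
algebra in which $t$ and $k$ are central variables. It is graded, with
$x,y$ in degree $1$ and $t,k$ in degree $2$.

\subsection{Minimal orbits and Joseph ideals}

Let $\kk_1=\g_2$, containing $\g$ as the subalgebra generated by the long
root spaces. Let
$\kk_2=\mathfrak{so}_7\supset\mathfrak{so}_6=\mathfrak{sl}_4$, containing
$\g$ as the upper left block of $\mathfrak{sl}_4$. Thus
$$\kk_1=\g\oplus\C^3\oplus(\C^3)^*,\qquad
\kk_2=\mathfrak{sl}_4\oplus\wedge^2\C^4.$$
We identify $\kk_i$ with its dual by the invariant form extending the
trace form. Linear functions on $\kk_i$ are given degree $2$.

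Let $M_i\subset\kk_i$ be the closure of the minimal nilpotent orbit
$M_i\setminus\{0\}$. Let $\N\subset\g$ be the nilpotent cone, and put
$\Ob=\{B\in\mathfrak{sl}_4:B^2=0\}$. The varieties $M_1$ and $\N$ have
dimension $6$, and $M_2$ and $\Ob$ have dimension $8$. All four are normal
and Cohen--Macaulay. We need the following known facts.

\begin{prop}\label{known}
(i) \cite{BK} The orthogonal projections $\kk_1\to\g$ and
$\kk_2\to\mathfrak{sl}_4$ induce isomorphisms $M_1/\Z_3\cong\N$ and
$M_2/\Z_2\cong\Ob$. Here $\Z_3$ is the center of $G$, and $\Z_2$ acts by
$-1$ on the summand $\wedge^2\C^4$. Both groups act freely over the open
orbits, which consist of the matrices of rank $2$.

(ii) \cite{J,BJ,GS} The algebra $U(\kk_i)$ has a unique completely prime
primitive ideal $J_i$ with associated variety $M_i$, the Joseph ideal.
The quotient $\J_i=U(\kk_i)/J_i$ satisfies $\gr\J_i=\C[M_i]$. The ideal
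$J_1$ annihilates the simple module of highest weight $-\frac23\varpi$,
where $\varpi$ is the fundamental weight attached to the long simple root.
\end{prop}

Put $M=M_1\times M_2$. For $(a,b)\in M$, let $(A,B)$ be its image in
$\N\times\Ob$, and let $B'$ be the upper left $3\times3$ block of $B$. The
moment map of the diagonal $G$-action is
$$\mu(a,b)=A+\pr(B),\qquad \pr(B)=B'-\tfrac13\tr B'.$$
It makes $\C[M]^G$ an algebra over $\C[c_2,c_3]$. In the same way,
$(\J_1\otimes\J_2)^G$ is an algebra over the center of $U(\g)$.

\subsection{The Main Theorem}

\begin{theorem}\label{thmain}
Let $k\in\ft$.

(i) Put $\kappa=k+(-\frac13,0,\frac13)$. There is an isomorphism of
filtered algebras
$$
eH_{1,k}e\;\cong\;\qr(U_{-\kappa}\otimes\J_1\otimes\J_2)
=(\J_1\otimes\J_2)^G/(\m_\kappa).
$$

(ii) There is an isomorphism of filtered Poisson algebras
$$eH_{0,k}e\;\cong\;\C[M]^G/(\m_k).$$
In particular, $V/W\cong\mu^{-1}(\N)\git G$.
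\end{theorem}

We will obtain these isomorphisms by specializing one isomorphism of
families over the space of all $(t,k)$. As in the wreath product case
\cite{ELOR}, the theorem turns representations of Lie algebras into
representations of the spherical algebra.

\begin{corollary}
Let $P_i$ be a $\J_i$-module, and let $P$ be a $\g$-module annihilated by
$\m_\kappa$. Then $eH_{1,k}e$ acts on
$\mathrm{Ext}^n_\g(P,P_1\otimes P_2)$ for all $n\ge0$.
\end{corollary}

\begin{proof}
The algebra $(\J_1\otimes\J_2)^G$ acts on $P_1\otimes P_2$ by
$\g$-endomorphisms, and $\m_\kappa$ acts by zero on the Ext groups.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}

\subsection{Modules over preprojective algebras}

Consider the affine Dynkin diagram of type $E_6$, with branching vertex
$\star$ and legs $\star-j-j'$ for $j=1,2,3$. We list coordinates in the
order $(\star;1,1';2,2';3,3')$, so the minimal imaginary root is
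$\delta=(3;2,1;2,1;2,1)$.

A module $\E$ over the deformed preprojective algebra $\Pi^\lambda$
consists of spaces $E_i$ and maps in both directions along each edge. Put
$E_i^\oplus=\bigoplus_{j\sim i}E_j$, and collect the maps at the vertex
$i$ into $\iota_i:E_i\to E_i^\oplus$ and $\pi_i:E_i^\oplus\to E_i$. The
signs given by an orientation are included in $\pi_i$, and the relations
are $\pi_i\iota_i=\lambda_i$. Taking traces gives
$\lambda\cdot\dim\E=0$. If $\E$ is simple of dimension $\delta$, then all
$\iota_i$ are injective and all $\pi_i$ are surjective.

The following are consequences of \cite[Theorem 1.2]{CB}.
\begin{itemize}
\item[(a)] The variety of $\Pi^0$-modules of dimension $\delta$ is
irreducible, and its general point is simple.
\item[(b)] For each $\lambda$, only finitely many semisimple
$\Pi^\lambda$-modules of dimension $\delta$ are not simple. Indeed, the
dimension vectors of their summands are real roots, and such a simple
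module is determined by its dimension vector.
\end{itemize}

Let $K=GL(\delta)/\C^\times$. For a primitive vector $\chi\in\Z^7$ with
$\chi\cdot\delta=0$, let $K_\chi\subset K$ be the kernel of
$\prod\det_i^{\chi_i}$. Let $F_\chi$ be the scheme of pairs $(s,\E)$,
where $s\in\C$ and $\E$ is a $\Pi^{s\chi}$-module structure on the spaces
$\C^{\delta_i}$. Let $F_\chi^\circ$ be the locus of simple modules. There
$K$ acts freely with closed orbits, and so the moment map is smooth.
Therefore $F_\chi^\circ$ is smooth of dimension $48-23+1=26$, and
$$Y_\chi^\circ=F_\chi^\circ/K_\chi$$
is smooth of dimension $4$. Its points are the isomorphism classes of
triples $(s,\E,v)$, where $\E$ is a simple $\Pi^{s\chi}$-module of
dimension $\delta$ and $v$ is a nonzero vector in the line
$$\LL_\chi(\E)=\bigotimes_i(\det E_i)^{\chi_i}.$$
The group $\C^\times$ acts by scaling all the maps with weight $1$ and $s$
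with weight $2$. We call a morphism \emph{graded} if it respects this
action.

\subsection{Relation to the group $G_7$}

Let $V^\circ\subset V$ be the set of $(p,q)\in\h\oplus\h^*$ with $p\ne0$,
$q\ne0$ and trivial stabilizer in $\C^\times\Gamma\subset GL(\h)$. Its
complement is a finite union of planes, so $V^\circ$ is simply connected.
Put
$$\chi_0=(3;-2,1;-2,1;-2,1).$$

\begin{prop}\label{bip}
There is a graded isomorphism $V^\circ/G_7\cong Y^\circ_{\chi_0}$.
\end{prop}

\begin{proof}
Let $z=-1\in\Gamma$. Let $X,Y$ be a symplectic basis of $L=\h^*$, and put
$\mathcal S=(T(L)\rtimes\Gamma)/([X,Y]-sz)$. The traces of $z$ in the
irreducible representations $R_i$ of $\Gamma$ are the coordinates of
$\chi_0$. By \cite{CBH}, the functor
$I\mapsto(\mathrm{Hom}_\Gamma(R_i,I))_i$ is therefore an equivalence from
$\mathcal S$-modules to $\Pi^{s\chi_0}$-modules, and the maps along the
edges depend linearly on the action of $L$. Dimension $\delta$ corresponds
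to the regular representation of $\Gamma$.

Let $\mathcal S'\subset\mathcal S$ be generated by $L$ and $z$. Using the
symplectic form, regard both components of $(p,q)\in V$ as linear
functions on $L$. Define a module $P(p,q)$ with basis $f_+,f_-$ by
$$zf_\pm=\pm f_\pm,\qquad \ell f_+=p(\ell)f_-,\qquad
\ell f_-=q(\ell)f_+\qquad(\ell\in L).$$
It is an $\mathcal S'$-module for $s=p(Y)q(X)-p(X)q(Y)$, and it is simple
if and only if $p,q\neq0$. Since $\mathcal S'$ is the deformed
preprojective algebra of affine type $A_1$, every other simple
$\mathcal S'$-module is one-dimensional. The simple modules $P(p,q)$ and
$P(p',q')$ are isomorphic exactly when $(p',q')=(up,u^{-1}q)$ for some
$u\in\C^\times$.

The algebra $\mathcal S$ is a crossed product of $\mathcal S'$ with the
group $\Gamma/\langle z\rangle$ of order $12$. A simple
$\mathcal S$-module of dimension $24$ is a quotient of the module induced
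from any of its simple $\mathcal S'$-submodules. Comparing dimensions, it
has the form
$$I(p,q)=\C\Gamma\otimes_{\C\langle z\rangle}P(p,q).$$
By Clifford theory, $I(p,q)$ is simple if and only if $(p,q)\in V^\circ$.
Two such modules are isomorphic if and only if the points lie in one orbit
of $\C^\times\Gamma$. The isomorphism attached to $u\gamma$ is
$$g\otimes f_+\mapsto g\gamma^{-1}\otimes f_+,\qquad
g\otimes f_-\mapsto u\,g\gamma^{-1}\otimes f_- .$$

The $\Gamma$-module $I=I(p,q)$ does not depend on $(p,q)$, so we may fix
one vector $v$ in the line $\LL_{\chi_0}$. Let $I_\pm$ be the eigenspaces
of $z$, both of dimension $12$. An automorphism of the $\Gamma$-module $I$
acts on this line by $\det_{I_+}/\det_{I_-}$. For $u$ this gives
$u^{-12}$. For $\gamma$, both $\det_{I_+}$ and $\det_{I_+}\det_{I_-}$ are
signs of permutations, and they equal $1$ because $\Gamma/Q_8$ has order
$3$. So $\C^\times\Gamma$ acts transitively on the choices of $v$, with
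stabilizer $C_{12}\Gamma=G_7$.

Consequently $(p,q)\mapsto(s,I(p,q),v)$ induces a bijective morphism
$V^\circ/G_7\to Y^\circ_{\chi_0}$. It is graded. It is an isomorphism
because both varieties are smooth.
\end{proof}

\subsection{A sequence of reflections}

Let $r_i$ be the simple reflection which replaces $\chi_i$ by $-\chi_i$
and adds $\chi_i$ to the coordinates at the adjacent vertices.

\begin{lemma}\label{refl}
There is a graded isomorphism $Y^\circ_\chi\cong Y^\circ_{r_i\chi}$.
\end{lemma}

\begin{proof}
We use the reflection functor of \cite[\S5]{CBH}. Given a simple module
$\E$ with $\lambda=s\chi$, replace $E_i$ by $E_i'=\ker\pi_i$. This space
has dimension $2\delta_i-\delta_i=\delta_i$. Let $\iota_i'$ be the
inclusion, and define $\pi_i'$ by
$\iota_i'\pi_i'=\iota_i\pi_i-\lambda_i$. The result is a
$\Pi^{r_i\lambda}$-module $\E'$.

If $\lambda_i\ne0$, this functor is an equivalence. If $\lambda_i=0$, then
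$\iota_i$ identifies $E_i$ with $\ker\pi_i$, and $\E'\cong\E$. In both
cases we get a bijection on isomorphism classes of simple modules of
dimension $\delta$. The exact sequence
$$0\to E_i'\xrightarrow{\ \iota_i'\ }E_i^\oplus
\xrightarrow{\ \pi_i\ }E_i\to0$$
gives $\det E_i'\cong\det E_i^\oplus\otimes(\det E_i)^{-1}$, and hence
$\LL_{r_i\chi}(\E')\cong\LL_\chi(\E)$.

The kernels of $\pi_i$ form a vector bundle on $F_\chi^\circ$. So we have
defined a bijective morphism of smooth varieties
$Y^\circ_\chi\to Y^\circ_{r_i\chi}$, that is, an isomorphism. Scaling
$\iota_i'$ and $\pi_i$ by the same number does not change the
identification of determinants, because $\dim E_i'=\dim E_i$. Thus the
isomorphism is graded.
\end{proof}

Apply the product $r_\star r_{1'}r_{2'}r_1r_2r_3$ three times to $\chi_0$.
Omitting the last coordinate, which is determined by
$\chi\cdot\delta=0$, we get
\begin{align*}
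(3;-2,1;-2,1;-2)&\mapsto(3;-2,1;-2,1;-1)\\
&\mapsto(2;-1,1;-1,1;-1)\mapsto(1;0,0;0,0;0).
\end{align*}
So for $\chi_1=(1;0,0;0,0;0,-3)$ there is a graded isomorphism
\begin{equation}\label{G7}
Y^\circ_{\chi_1}\cong V^\circ/G_7 .
\end{equation}

\subsection{Reduction along the legs}

Normalize the elements of $K$ by $g_{3'}=1$. Then $K=GL_3\times K'$ and
$K_{\chi_1}=G\times K'$, where $K'$ is the product of the general linear
groups at the vertices $1,1',2,2',3$. The parameter $\chi_1$ vanishes at
these five vertices.

By \cite{KP}, the reduction of each of the first two legs is $\N$. The
reduction of the third leg is $\Ob$, through the operator
$B=\iota_3\pi_3$ on $E_\star\oplus E_{3'}=\C^4$. The relation at $\star$
says that a $3\times3$ matrix is scalar, and the relation at $3'$ follows
from the others by taking traces. Therefore, as a scheme,
$F_{\chi_1}\git K'$ is
$$Z=\{(A_1,A_2,B)\in\N\times\N\times\Ob:\ A_1+A_2+\pr(B)=0\}.$$
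The open subset $Z^\circ=F^\circ_{\chi_1}/K'$ is smooth of dimension $12$.
The group $G$ acts freely on it, with quotient $Y^\circ_{\chi_1}$.

\begin{lemma}\label{codim}
On $Z^\circ$ the matrices $A_1,A_2,B$ have rank $2$. The complement
$Z\setminus Z^\circ$ has dimension at most $10$.
\end{lemma}

\begin{proof}
Let $\E$ be simple. Then $\iota_3$ is injective and $\pi_3$ is surjective,
so $B$ has rank $2$. Let $j\in\{1,2\}$, and suppose that $x\in E_j$ maps
to zero in $E_\star$. By the relation at $j$, the image of $x$ in $E_{j'}$
is killed by the injective map $\iota_{j'}$. So $\iota_jx=0$, and $x=0$.
Thus $E_j\to E_\star$ is injective. Dually, $E_\star\to E_j$ is
surjective, so $A_j$ has rank $2$.

By (a), the locus $s=0$ in $Z$ is irreducible and meets $Z^\circ$. It has
dimension $11$, and its part outside $Z^\circ$ has dimension at most $10$.

We claim that $GL_3$ acts freely on the locus $s\ne0$. An element
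$g_\star$ fixing a point preserves the unique closed $K'$-orbit above it.
So it extends to an automorphism $g$ of a module with $g_{3'}=1$. The
image $\E'$ of $g-1$ is a submodule with $E'_{3'}=0$. The equality
$\chi_1\cdot\dim\E'=0$ gives $E'_\star=0$, that is, $g_\star=1$.

Hence, over $s\neq0$, each fiber of $Z\to F_{\chi_1}\git K$ is one orbit
of dimension $9$. By (b), the part of $Z\setminus Z^\circ$ with $s\ne0$
maps to a set of dimension at most $1$. So it also has dimension at most
$10$.
\end{proof}

\subsection{Passing to coverings}

Consider the coverings
$$N=\N\times M_1\times M_2,\qquad \widetilde N=M_1\times M_1\times M_2$$
of $\N\times\N\times\Ob$, with Galois groups $\Z_3\times\Z_2$ and
$\Z_3^2\times\Z_2$. Let $Z_N$ and $Z_{\widetilde N}$ be the
scheme-theoretic zero fibers of the moment maps of $G$, and let $Y_N$ and
$Y_{\widetilde N}$ be their categorical quotients. Note that
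$$Z_N=\mu^{-1}(\N),\qquad \C[Y_N]=\C[M]^G/(c_2,c_3).$$
The element $\xi=\frac12\diag(1,1,1,-3)\in\mathfrak{sl}_4$ commutes with
$\g$ and has eigenvalues $0,\pm1,\pm2$ on $\kk_2$. It defines the
invariant function $\xi=2\tr B'$ on $M$.

\begin{prop}\label{classical}
The schemes $Z_N$ and $Z_{\widetilde N}$ are normal, irreducible and of
dimension $12$. There are compatible isomorphisms of graded Poisson
algebras
$$\C[Y_{\widetilde N}]\cong\C[V]^{Q_8},\qquad \C[Y_N]\cong\C[V]^W,$$
and under the second one $\xi=\pm\eu/2$.
\end{prop}

\begin{proof}
We first treat both coverings together, writing $N$ for either of them and
$\Delta$ for its Galois group. The scheme $Z_N$ is finite over $Z$, so its
dimension is at most $12$. It is cut out by $8$ equations in a
Cohen--Macaulay variety of dimension $20$. Hence it is Cohen--Macaulay of
pure dimension $12$.

By Lemma~\ref{codim} and Proposition~\ref{known}(i), the preimage
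$Z_N^\circ$ of $Z^\circ$ is an \'etale $\Delta$-torsor over $Z^\circ$, and
its complement has codimension at least $2$. So $Z_N$ is normal. It is
connected because it is a cone, and therefore it is irreducible. It
follows that $\C[Y_N]=\C[Z_N^\circ/G]$, and that $Z_N^\circ/G$ is a
connected $\Delta$-torsor over $V^\circ/G_7$, by \eqref{G7}. As $V^\circ$
is simply connected,
$$Z_N^\circ/G=V^\circ/W_N,\qquad \C[Y_N]=\C[V]^{W_N},$$
for a normal subgroup $W_N\subset G_7$ with quotient $\Delta$. The
isomorphism is graded, since an action of $\C^\times$ has at most one lift
to an \'etale covering.

The variety $Z^\circ/G$ is the reduction of a product of coadjoint orbits
by a free action, so it has a symplectic form of weight $2$. Its pullback
to $V^\circ$ extends to $V$, and has constant coefficients because of its
weight. The space $(\wedge^2V^*)^{G_7}$ is one-dimensional. After
rescaling $V$, the form is therefore the standard one, and our
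isomorphisms are Poisson.

Now we distinguish the two coverings. The abelianization
$G_7/Q_8\cong\Z_6\times\Z_3$ has order $18$. So $W_{\widetilde N}=Q_8$,
and $W_N/Q_8$ is one of the four subgroups of order $3$. This leaves the
possibilities $\Gamma$, $C_3Q_8$, and the two copies of $G_4$.

The degree $2$ part of $\C[V]^{Q_8}$ is spanned by $\eu$, so $\xi$ is a
multiple of $\eu$. The eigenspace of $\xi$ in $\kk_2$ with eigenvalue $1$
is $\wedge^2\C^3\cong(\C^3)^*$. Pairing it with the summand $\C^3$ of
$\kk_1$ gives a nonzero invariant $f\in\kk_1\otimes\kk_2\subset\C[M]$ of
degree $4$, with $\{\xi,f\}=f$. The degree $4$ part of the ideal
$(c_2,c_3)$ is spanned by $c_2$, which commutes with $\xi$. So $f\ne0$ in
$\C[Y_N]$.

On the other hand, $\eu$ commutes with all invariants of degree $4$ of
$\Gamma$ and of $C_3Q_8$. For $\Gamma$, there are no invariants in $S^2\h$
or $S^4\h$, so an invariant of degree $4$ on $V$ is $SL_2$-invariant and
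is a multiple of $\eu^2$. For $C_3Q_8$, the scalars force the bidegree to
be $(2,2)$. Hence $W_N$ is a copy of $G_4$, and we choose $\psi$ so that
$W_N=W$.

Finally, the eigenvalues of $\{\xi,\cdot\}$ on $\C[Y_N]$ generate $\Z$.
Those of $\{\eu,\cdot\}$ on $\C[V]^W$ generate $2\Z$, since $-1\in W$ and
the degrees of $W$ are $4$ and $6$. So $\xi=\pm\eu/2$.
\end{proof}

\subsection{Universal deformations}

Let $S$ be a positively graded polynomial algebra, and let $\deg\hbar=2$.
A \emph{graded deformation} of $\C[V]^W$ over $S[\hbar]$ is a graded
$S[\hbar]$-algebra $\A$ which is free as a module and commutative modulo
$\hbar$, together with an isomorphism $\A/(S_+,\hbar)\cong\C[V]^W$ taking
$\hbar^{-1}[\cdot,\cdot]$ to the Poisson bracket. We use the following
special case of the results of Namikawa \cite{Na1}, Bellamy \cite{Be2} and
Losev \cite[\S\S3.2--3.6]{Lo1}.

\begin{theorem}\label{univ}
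(i) There is a graded deformation $\mathbf A$ of $\C[V]^W$ over
$\C[c_2,c_3,\hbar]$ with the following property. Every graded deformation
over $S[\hbar]$ is isomorphic to the base change of $\mathbf A$ along a
unique graded $\C[\hbar]$-algebra homomorphism
$\C[c_2,c_3,\hbar]\to S[\hbar]$.

(ii) The algebra $e\mathbf He$, with $\hbar=t$, is the base change of
$\mathbf A$ along $c_r\mapsto c_r(\kappa)$, where
$\kappa_j=k_j+(j-2)t/3$.

(iii) If a finite group acting on $V$ contains no symplectic reflections,
then its algebra of invariants has only one filtered quantization, namely
the invariants in the Weyl algebra.
\end{theorem}

The parameter in (ii) is that of the Kleinian singularity of type $A_2$
transversal to the singular locus of $V/W$. In our conventions it is read
off from the identity $x^3y^3e=\prod_j(\eu-t+3\kappa_j)e$ in the Cherednik
algebra of the cyclic group $W_H$.

Let $\mathbf U$ be the Rees algebra of $(\J_1\otimes\J_2)^G$. The variety
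$M$ is Cohen--Macaulay of dimension $14$, and $\mu^{-1}(\N)$ has dimension
$12$. So $c_2,c_3$ is a regular sequence in $\C[M]$. It follows that
$\C[M]$ and its direct summand $\C[M]^G$ are free over $\C[c_2,c_3]$. By
Proposition~\ref{classical}, $\mathbf U$ is a graded deformation of
$\C[V]^W$ over $\C[c_2,c_3,\hbar]$. For reasons of degree, its classifying
homomorphism has the form
\begin{equation}\label{Phi}
\Phi(c_2)=a_2c_2+b_0\hbar^2,\qquad
\Phi(c_3)=a_3c_3+b_1\hbar c_2+b_2\hbar^3 .
\end{equation}

\subsection{Matching the parameters}

\begin{lemma}\label{fixed}
We have $a_2=1$ and $a_3=\pm1$.
\end{lemma}

\begin{proof}
Set $\hbar=0$. The degree $2$ part of $\mathbf A/\hbar\mathbf A$ is
spanned by the unique lift $\xi'$ of $\eu/2$. By
Proposition~\ref{classical}, $\xi=\pm\xi'$ in $\C[M]^G$. We compare the
values of $\xi$ and $\xi'$ at the fixed points of the $\C^\times$-action
which they generate.

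Consider first a fixed point of the Calogero--Moser space, and a simple
$H_{0,k}$-module over it. The central elements in $(S\h)^W_+$ have nonzero
weights, so they act by zero. Hence the module contains an irreducible
$W$-submodule $\tau$ killed by $\h$. Conversely, each $\tau$ arises from a
fixed point, by taking the head of the baby Verma module \cite{Go}. On
$\tau$ the element $\eu$ acts by
$$-\frac{12}{\dim\tau}\sum_jk_j\tr_\tau\varepsilon_{H,j}.$$
The restrictions to $W_H$ of the seven irreducible representations of $W$
are the seven nonempty sums of distinct characters. So the values of
$\eu/2$ at the fixed points are
\begin{equation}\label{values}
-6k_j,\qquad 3k_j\qquad(j=1,2,3),\qquad\text{and}\qquad 0 .
\end{equation}
In $e\mathbf He/(t)$ we have $\xi'=\eu/2+l(k)$ for a linear function $l$.
The set of values of $\xi'$ at the fixed points depends only on the
$S_3$-orbit of $k$, and for generic $k$ its mean is $l(k)$. So $l$ is
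$S_3$-invariant, and $l=0$.

Now consider $M\git G$. Let $A$ be the matrix unit with entry $1$ in
position $(1,2)$, and let $B$ be one of
$$
\begin{pmatrix}s&0&0&s\\ r&0&0&r\\0&0&0&0\\-s&0&0&-s\end{pmatrix},
\qquad
\begin{pmatrix}0&0&0&0\\ r&0&0&0\\0&0&s&s\\0&0&-s&-s\end{pmatrix}.
$$
The pair $(A,B)\in\N\times\Ob$ is fixed by $\diag(1,1,u,1)$ in the first
case and by $\diag(u,u,1,1)$ in the second, for all $u\in\C^\times$.
Modulo $G$, each of these groups acts by the flow of $\xi$. The map
$M\git G\to(\N\times\Ob)\git G$ is finite and surjective, so the points
above $(A,B)$ are fixed by this flow.

In both cases $\xi=2s$, and $A+\pr(B)$ is block diagonal with blocks of
sizes $2$ and $1$. The second block is $-s/3$ in the first case and $2s/3$
in the second. The determinant of the first block takes all values as $r$
varies. Hence, for every $\kappa$ and $j$, the fiber of $M\git G$ over
$\kappa$ has fixed points with $\xi=-6\kappa_j$ and with $\xi=3\kappa_j$.

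Let $\kappa$ be generic, and let $k$ satisfy
$c_r(k)=a_rc_r(\kappa)$ for $r=2,3$. The six numbers
$-6\kappa_j,3\kappa_j$ are distinct and nonzero. Up to a common sign, they
must therefore be the nonzero numbers in \eqref{values}. Comparing the
sums of squares and the sums of cubes gives $c_2(k)=c_2(\kappa)$ and
$c_3(k)=\pm c_3(\kappa)$.
\end{proof}

\begin{lemma}\label{even}
We have $b_1=b_2=0$.
\end{lemma}

\begin{proof}
For a graded deformation $\A$, let $\A^\vee$ be the opposite algebra, with
$\hbar$ acting by $-\hbar$. It is again a graded deformation.

The assignment
$$x\mapsto x,\quad y\mapsto y,\quad w\mapsto w^{-1},\quad t\mapsto-t,
\quad k_j\mapsto k_{1-j}$$
defines an anti-automorphism of $\mathbf H$. It induces the identity of
$\C[V]^W$ and sends $\kappa_j$ to $\kappa_{4-j}$, so it fixes
$c_2(\kappa)$ and $c_3(\kappa)$. By the uniqueness in
Theorem~\ref{univ}, $\mathbf A^\vee\cong\mathbf A$.

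By uniqueness of the Joseph ideal, the principal anti-automorphism of
$U(\kk_i)$ preserves $J_i$. So $\mathbf U$ has an anti-automorphism which
is the identity modulo $\hbar$ and sends $\hbar$ to $-\hbar$. It fixes
$c_2$ and $c_3$, because the principal anti-automorphism of $U(\g)$ acts
on central characters by $\kappa\mapsto-\kappa$. Thus
$\mathbf U^\vee\cong\mathbf U$. Consequently $\Phi$ commutes with
$\hbar\mapsto-\hbar$.
\end{proof}

\begin{lemma}\label{point}
We have $b_0=0$.
\end{lemma}

\begin{proof}
Since $\gr\J_1^{\Z_3}=\C[\N]$, the algebra $\J_1^{\Z_3}$ is one of the
algebras $U_\kappa$. Let $\alpha$ and $\beta$ be the short and long simple
roots of $\g_2$. The simple coroots of $\g$ are $\beta^\vee$ and
$\alpha^\vee+\beta^\vee$, and $\varpi$ takes the value $1$ on both. So the
highest weight in Proposition~\ref{known}(ii) restricts to
$-\frac23\rho$, and $\J_1^{\Z_3}=U_{\rho/3}=U_{-\rho/3}$.

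Put $\widetilde\A=\qr(\J_1\otimes\J_1\otimes\J_2)$. By
Proposition~\ref{classical}, the components of the moment map form a
regular sequence in $\C[\widetilde N]$. In this situation quantization
commutes with reduction \cite[\S2]{Ho}, so
$\gr\widetilde\A=\C[V]^{Q_8}$. The group $Q_8$ acts freely on
$V\setminus\{0\}$. By Theorem~\ref{univ}(iii),
$\widetilde\A\cong\mathbb D^{Q_8}$ as a filtered quantization, where
$\mathbb D$ is the Weyl algebra of $V$.

The group $\Z_3$ acts on $\widetilde\A$ through the first tensor factor,
and on $\mathbb D^{Q_8}$ as $W/Q_8$. These actions agree on the associated
graded algebra. The filtered automorphisms which are trivial on the
associated graded algebra form a unipotent algebraic group. Two lifts of
an action of a finite group are therefore conjugate under it. Taking
invariants and using \eqref{shift}, we get isomorphisms of filtered
quantizations
$$(\J_1\otimes\J_2)^G/(\m_{\rho/3})=\widetilde\A^{\,\Z_3}
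\cong\mathbb D^W=eH_{1,0}e .$$
The parameter of $eH_{1,0}e$ in Theorem~\ref{univ}(ii) is $-\rho/3$. Apply
Theorem~\ref{univ}(i) to the Rees algebras of the two sides. Since
$a_2=1$, it gives $c_2(\rho/3)+b_0=c_2(-\rho/3)$, so $b_0=0$.
\end{proof}

We can now finish the proof of Theorem~\ref{thmain}. The three lemmas show
that $\Phi(c_2)=c_2$ and $\Phi(c_3)=\pm c_3$. The automorphism
$x\mapsto-x^{T}$ of $\g$ extends to both $\kk_i$: take a Chevalley
involution and correct it by an element of $T$. The extensions preserve
the Joseph ideals. So $\mathbf U$ has a graded automorphism which fixes
$c_2$ and $\hbar$ and changes the sign of $c_3$. Composing with it if
necessary, we obtain an isomorphism $\mathbf U\cong\mathbf A$ of graded
$\C[c_2,c_3,\hbar]$-algebras. By Theorem~\ref{univ}(ii),
$$e\mathbf He\cong\mathbf U\otimes_{\C[c_2,c_3,\hbar]}\C[k,t].$$
Setting $t=1$ gives (i), and setting $t=0$ gives (ii). \qed

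\section{Construction of resolutions}

\subsection{Generic parameters}

Call $\kappa\in\ft$ \emph{generic} if its coordinates are distinct and
nonzero. The following lemma is proved in the appendix.

\begin{lemma}\label{free}
Suppose that the eigenvalues of $\mu(a,b)$ are distinct and nonzero. Then
$a\ne0$, $b\ne0$, and the stabilizer of $(a,b)$ in $G$ is trivial.
\end{lemma}

Together with Theorem~\ref{thmain}(ii), it recovers Bellamy's result
\cite{Be1} that the Calogero--Moser space of $G_4$ is smooth for generic
parameters.

\subsection{Variation of the stability condition}

Regard $\fl$ as the variety of Borel subalgebras of $\g$, and put
$$\widetilde M=\{(m,\fb)\in M\times\fl:\ \mu(m)\in\fb\}.$$
The image of $\mu(m)$ in $\fb/[\fb,\fb]$ defines a map
$\widetilde M\to\ft$. Its zero fiber is the zero fiber of the moment map
on $M\times T^*\fl$. An integral weight $\theta$ with
$\theta_1>\theta_2>\theta_3$ gives an ample equivariant line bundle
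$\LL(\theta)$ on $\fl$, and hence a stability condition. Let
$$\mathcal X^\theta=\widetilde M^{\,\theta\text{-ss}}\git G
\longrightarrow\ft,$$
and let $X^\theta$ be the fiber over $0$. Thus $X^\theta$ is the
Hamiltonian reduction of $M\times T^*\fl$ by $G$ with stability condition
$\theta$.

\begin{theorem}\label{thres}
Assume that $\theta_2\ne0$.

(i) Every semistable point of $\widetilde M$ lies over the smooth locus of
$M$ and has trivial stabilizer. The map $\mathcal X^\theta\to\ft$ is
smooth.

(ii) The map $X^\theta\to\mu^{-1}(\N)\git G\cong V/W$ is a projective
symplectic resolution.

(iii) This resolution depends only on the sign of $\theta_2$. The two
signs give the two projective symplectic resolutions of $V/W$.
\end{theorem}

\begin{proof}
(i) Let $(m,\fb)$ have a closed orbit in the semistable locus. Its
stabilizer is reductive and lies in a Borel subgroup. After conjugation,
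we may assume that $\fb$ is standard and that the stabilizer lies in $T$.
Suppose that it contains a nontrivial one-parameter subgroup $\nu$.
Semistability gives $\langle\theta,\nu\rangle=0$. As $\theta$ is generic,
$\nu$ is not proportional to a permutation of $(1,-1,0)$ or $(1,1,-2)$. In
other words, $\nu_1,\nu_2,\nu_3,0$ are distinct. Then the nilpotent
matrices $A$ and $B$ are diagonal, so they vanish, and $m=0$. The
stabilizer is then a Borel subgroup, a contradiction. So the closed orbits
have finite stabilizers, and hence so do all semistable orbits.

Now let $(m,\fb)$ be any semistable point, and let $g$ fix it. We may
assume that $\fb$ is standard and $g\in T$. Let $\Sigma$ be the symplectic
leaf of $M$ through $m$; it is a product of two orbits. Let $\mathfrak l$
be the centralizer of $g$ in $\g$, and put
$\fb_{\mathfrak l}=\fb\cap\mathfrak l$. The fixed locus $\Sigma^g$ is
smooth and symplectic, and $\mu$ restricts to a moment map
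$\Sigma^g\to\mathfrak l$. The stabilizer of $m$ in $\fb_{\mathfrak l}$ is
zero. Therefore the map
$$\Sigma^g\to\fb_{\mathfrak l}^*
=\mathfrak l/[\fb_{\mathfrak l},\fb_{\mathfrak l}]$$
is smooth at $m$. It sends $m$ into the subspace
$\ft=\fb_{\mathfrak l}/[\fb_{\mathfrak l},\fb_{\mathfrak l}]$, so its image
contains a generic point of $\ft$. By Lemma~\ref{free}, $\Sigma$ is the
open leaf and $g=1$. For $g=1$, the same smoothness shows that
$\mu^{-1}(\fb)\to\ft$ is smooth at $m$. This proves (i).

(ii) By (i), $X^\theta$ is smooth and symplectic of dimension $4$. Put
$\mathcal Y=(M\git G)\times_{\ft/S_3}\ft$. This is a flat graded
deformation of $V/W$, so it is normal and its fibers over $\ft$ are
irreducible. The natural map $\mathcal X^\theta\to\mathcal Y$ is
projective and Poisson.

For generic $\kappa$, the fiber $\widetilde M_\kappa$ is isomorphic to
$\mu^{-1}(G\kappa)$. This is an affine variety on which $G$ acts freely,
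by Lemma~\ref{free}. So all its points are semistable, and
$\mathcal X^\theta\to\mathcal Y$ is an isomorphism over the generic part
of $\ft$. By (i), every component of $\mathcal X^\theta$ dominates $\ft$.
Hence $\mathcal X^\theta$ is irreducible and birational to $\mathcal Y$.
By Zariski's main theorem, the map is surjective with connected fibers.
Then $X^\theta$ is connected, and $X^\theta\to V/W$ is birational.

(iii) There are no strictly semistable points when $\theta_2\ne0$. So the
semistable locus is constant on each of the two cones $\theta_2>0$ and
$\theta_2<0$.

We recall Namikawa's description of the resolutions \cite{Na1,Na2}. The
spaces $H^2(X,\C)$ for the different projective symplectic resolutions $X$
of $V/W$ are canonically identified. The group $S_3$ acts on this space,
and the quotient is the base of the universal Poisson deformation of
$V/W$. The $S_3$-translates of the ample cones of all the resolutions are
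the chambers of a hyperplane arrangement in $H^2(X,\mathbb R)$.

Let $p_\theta:\ft\to H^2(X^\theta,\C)$ be the period map of the family
$\mathcal X^\theta$. By the Duistermaat--Heckman formula
\cite[\S3.2]{Lo2}, it is linear, and after a normalization independent of
$\theta$ it sends an integral weight $\eta$ to $c_1(\LL(\eta))$. In
particular, $p_\theta(\theta)$ is ample on $X^\theta$.

The affinization of $\mathcal X^\theta$ is $\mathcal Y$. By Section 2,
$\mathcal Y$ is the pullback of the universal deformation along
$\ft\to\ft/S_3$. So each $p_\theta$ is an isomorphism which induces the
same identification of $\ft/S_3$ with $H^2(X,\C)/S_3$. The $S_3$-translates
of the classes $p_\theta(\theta)$, as $\theta$ varies, therefore span a
dense set of rays in $H^2(X,\mathbb R)$. They meet every chamber, so every
projective symplectic resolution is isomorphic to some $X^\theta$ over
$V/W$. There are exactly two such resolutions \cite{LS,Be2}, and (iii)
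follows.
\end{proof}

\section{Appendix: proof of Lemma~\ref{free}}

We may assume that $\mu(a,b)=A+\pr(B)=\diag(\kappa)$, with $\kappa$
generic. The equation $B^2=0$ shows that $(B')^2$ has rank at most $1$. So
$0$ is a multiple eigenvalue of $B'$, and $\pr(B)$ has a multiple
eigenvalue. Hence $A\ne0$. Also $B\ne0$, since $A$ is nilpotent. Thus
$a\neq0$ and $b\ne0$.

Suppose that $g\ne1$ fixes $(a,b)$. Then $g\in T$, the matrix $A$ commutes
with $g$, and $B$ commutes with $\diag(g,1)$. As $A$ is a nonzero
nilpotent matrix, we may assume after permuting the coordinates that
$g=\diag(u,u,u^{-2})$. There are three cases.

First let $u^3=1$. Then $B$ is block diagonal with blocks of sizes $3$ and
$1$. So $B'$ has square zero, and $\pr(B)=B'$ has rank at most $1$. The
point $a$ is fixed by $\Z_3$, so $A$ has rank at most $1$ by
Proposition~\ref{known}(i). Then $\det\mu(a,b)=0$, a contradiction.

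In the remaining cases $A$ is supported in the upper left $2\times2$
block. Let $u^3\ne1$ and $u\ne-1$. Then $u,u^{-2},1$ are distinct, so $B$
is block diagonal with blocks of sizes $2,1,1$. The last two blocks vanish
because $B$ is nilpotent. Hence $\kappa_3=0$, a contradiction.

Finally let $u=-1$. The eigenspaces of $g$ on
$\C^7=\wedge^2\C^4\oplus\C$ have dimensions $3$ and $4$. So
$b\in\mathfrak{so}_3\oplus\mathfrak{so}_4$, where
$\mathfrak{so}_4\subset\mathfrak{sl}_4$ consists of the block diagonal
matrices with two traceless $2\times2$ blocks. Elements of $M_2$ have
square zero on $\C^7$, and no nonzero element of $\mathfrak{so}_3$ has
square zero. Therefore $b=B$ lies in $\mathfrak{so}_4$. It is fixed by
$\Z_2$, so $B$ has rank $1$ by Proposition~\ref{known}(i), and one of its
two blocks vanishes. If the lower block vanishes, then $\kappa_3=0$. If
the upper block vanishes, then $\pr(B)$ is scalar on the first two
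coordinates, and $\kappa_1=\kappa_2$. Both contradict genericity. \qed

\end{document}
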